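# A Short Proof of the Exponential Suboptimality of Additive Watermark Embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav and Sabbag showed that, for a Gaussian covertext and a normalized correlation detector, additive watermark embedding has a strictly smaller false-negative exponent than embedding adapted to the covertext. We give a short proof of this theorem, including the exact exponents. Every error event is a region of a half-plane bounded by straight lines, and its exponent is the infimum of one convex function over that region. No spherical cap areas, Gamma functions or large deviations theorems are needed. The same picture gives the optimal embedder and its exponent. Finally, we derive their results on optimal decision regions, with and without attacks, from a single identity.

## 1. Introduction

In one-bit watermarking, a detector must decide whether a given mark has been hidden in a signal. An embedder maps a covertext $\mathbf x$ and a watermark $\mathbf u\in\{-1,+1\}^n$ to a stegotext $\mathbf y$ close to $\mathbf x$. The detector knows $\mathbf u$ and observes either the covertext ($H_0$) or the stegotext ($H_1$), possibly after an attack. The false-positive probability must decay with a prescribed exponent $\lambda>0$, and schemes are compared by their false-negative exponents.

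Merhav and Sabbag [1] studied this problem for detectors restricted to a few empirical statistics. Their main theorem, announced in their abstract, concerns Gaussian covertexts [1, Theorems 3 and 4]. It determines the exponents of the additive embedder and of the *sign embedder*, and shows that the first is strictly smaller whenever the second is positive. Additive embedding is therefore suboptimal. Their proof conditions on the energy of the covertext, solves quadratic inequalities for the correlation, and integrates areas of spherical caps against a chi-square density. The additive embedder requires two cases, with three integrals in each.

Comesaña, Merhav and Barni [2] found the exact exponent of the optimal embedder as a by-product of a study of Gaussian attacks. They also use cap areas, followed by a saddle-point evaluation of a multiple integral. Furon [3] carried the noisy case further. To our recollection he too minimizes a Gaussian and chi-square cost over a low-dimensional region, and we claim no priority for that viewpoint. The double-cone detector and the planar picture of embedding go back to Cox, Miller and their coauthors [4], [5]. In channel coding, the probability that a shifted Gaussian vector leaves a cone was evaluated by Shannon [6]. Splitting the noise into axial and orthogonal parts is standard there; see [7], where it is credited to Berlekamp.

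The ingredients below are thus classical, and the contribution is a shorter route through them. We describe the covertext by its component along $\mathbf u$ and the length of the remainder. Both embedders then act by horizontal shifts, so the error regions can be read off without solving anything. We also write each probability as a ratio of two integrals, so no normalizing constant has to be evaluated. The proof of the main theorem consists of Lemma 1 and the proofs of Theorems 2 and 3. It uses no result from the works above.

Section 2 sets up the problem and proves the lemma. Section 3 treats the embedders. Section 4 gives a short proof of the other principal result of [1], the optimal decision region under general attacks. Together these cover all five numbered theorems of [1].

## 2. Basic Derivation

Let $n\ge3$ and $\mathbf X\sim\mathcal N(0,\sigma^2I)$. The embedder must satisfy $\|\mathbf y-\mathbf x\|^2\le nD$, where $D>0$. Until Section 4 there is no attack. We take $\operatorname{sgn}(0)=1$ and put

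$$
d=\sqrt D,\qquad \theta=\arcsin e^{-\lambda},\qquad T=\cos\theta,\qquad r_0=D\tan^2\theta=\frac{De^{-2\lambda}}{1-e^{-2\lambda}} .
$$

Define

$$
g(r)=\frac12\Big[\frac r{\sigma^2}-\ln\frac r{\sigma^2}-1\Big],\qquad G(r)=g\big(\max\{r,\sigma^2\}\big).
$$

The function $g$ decreases strictly to $g(\sigma^2)=0$ and then increases strictly. Hence $G(r)$ is the minimum of $g$ on $[r,\infty)$.

The *coordinates* of a vector $\mathbf v\in\mathbb R^n$ are

$$
\rho_{\mathbf v}=\frac{\langle\mathbf v,\mathbf u\rangle}{n},\qquad s_{\mathbf v}=\frac{\|\mathbf v-\rho_{\mathbf v}\mathbf u\|}{\sqrt n}.
$$

We omit the subscript for the covertext. Almost surely, $(\rho,s)$ lies in the half-plane $\mathbb H=\mathbb R\times(0,\infty)$.

The normalized correlation $\hat\rho=\langle\mathbf u,\mathbf y\rangle/(\|\mathbf u\|\|\mathbf y\|)$ is the cosine of the polar angle of $(\rho_{\mathbf y},s_{\mathbf y})$. The *one-sided* detector accepts $H_1$ when $\hat\rho>T$, and the *two-sided* detector does so when $|\hat\rho|>T$. For $s_{\mathbf y}>0$, they therefore accept $H_0$ exactly when

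$$
s_{\mathbf y}\ge\rho_{\mathbf y}\tan\theta\qquad\text{and}\qquad s_{\mathbf y}\ge|\rho_{\mathbf y}|\tan\theta, \tag{1}
$$

respectively. The *exponent* of a sequence of probabilities $P_n$ is $\lim_n-\frac1n\ln P_n$.

All exponents will come from the function

$$
J(\rho,s)=\frac{\rho^2+s^2}{2\sigma^2}-\ln\frac s\sigma-\frac12=\frac{\rho^2}{2\sigma^2}+g(s^2). \tag{2}
$$

It is convex and nonnegative on $\mathbb H$, and it vanishes only at $(0,\sigma)$. At the point with squared length $r$ and polar angle $\psi$, we have $s=\sqrt r\sin\psi$, so

$$
J=g(r)-\ln\sin\psi . \tag{3}
$$

**Lemma 1.** *Let $F\subseteq\mathbb H$ be a nonempty Borel set contained in the closure of its interior. Then $\Pr\{(\rho,s)\in F\}$ has exponent $\inf_FJ$.*

*Proof.* We use the familiar argument by which $L^p$ norms converge to the supremum norm. Choose an orthonormal basis beginning with $\mathbf u/\sqrt n$. Then $\sqrt n\rho$ is the first component of $\mathbf X$, and $\sqrt n s$ is the length of the other $n-1$. The density of $(\rho,s)$ is therefore proportional to $s^{n-2}e^{-n(\rho^2+s^2)/(2\sigma^2)}$. Hence

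$$
\Pr\{(\rho,s)\in F\}=\frac{\int_Fe^{-(n-2)J}\,\mathrm d\mu}{\int_{\mathbb H}e^{-(n-2)J}\,\mathrm d\mu},\qquad \mathrm d\mu=e^{-(\rho^2+s^2)/\sigma^2}\,\mathrm d\rho\,\mathrm ds ,
$$

where $\mu$ is a finite measure that does not depend on $n$. For $m=\inf_FJ$ and any $\epsilon>0$,

$$
\mu\big(F\cap\{J<m+\epsilon\}\big)\,e^{-(n-2)(m+\epsilon)}\le\int_Fe^{-(n-2)J}\,\mathrm d\mu\le\mu(\mathbb H)\,e^{-(n-2)m}.
$$

By continuity of $J$, the set on the left has nonempty interior, and so has positive measure. Thus the numerator has exponent $m$. The same bounds with $F=\mathbb H$ show that the denominator has exponent $0$. ∎

As a first application, both detectors have false-positive exponent $\lambda$, whatever $\sigma$ is. Indeed, they accept $H_1$ on $\{\psi<\theta\}$ and on $\{\sin\psi<\sin\theta\}$, respectively. On either set the infimum of (3) is $-\ln\sin\theta=\lambda$.

## 3. Embedding in the Gaussian Case

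As in [1], the optimal embedder and the sign embedder are used with the two-sided detector, and the additive embedder with the one-sided detector.

### 3.1 Closed Form of the Optimal Embedder

The optimal embedder maximizes $|\hat\rho|$ under the distortion constraint. The following statement makes the solution in [1, Lemma 1 and Theorem 2] explicit.

**Theorem 1.** *Suppose that $(\rho,s)\ne(0,d)$, and let $\alpha^2=\rho^2+s^2$. An optimal stegotext is $\mathbf y=a^*\mathbf x+b^*\mathbf u$, with the following coefficients.*

- *If $s\le d$, then $a^*=0$ and $b^*=\rho+\operatorname{sgn}(\rho)\sqrt{D-s^2}$.*
- *If $s>d$, then, with $\ell=\sqrt{\alpha^2-D}$,*

$$
a^*=\frac{\ell(\ell s-d|\rho|)}{\alpha^2s},\qquad b^*=\operatorname{sgn}(\rho)\,\frac{d\ell}{s}.
$$

*A false negative occurs if and only if*

$$
s\ge(|\rho|+de^{\lambda})\tan\theta. \tag{4}
$$

The excluded point has probability zero. The proof is in the Appendix, and Theorems 2 and 3 do not depend on it.

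### 3.2 False-Negative Exponents of the Sign and Optimal Embedders

The sign embedder is $\mathbf y=\mathbf x+\operatorname{sgn}(\rho)\,d\,\mathbf u$.

**Theorem 2** ([1, Theorem 3]). *The false-negative exponent of the sign embedder is $E^{se}=G(r_0)$.*

*Proof.* The embedder adds $d$ to $|\rho|$ and leaves $s$ unchanged. By (1), its false-negative region is the wedge

$$
F_{se}=\{(\rho,s)\in\mathbb H:\ s\ge(|\rho|+d)\tan\theta\}. \tag{5}
$$

On this wedge $s^2\ge r_0$, so (2) gives $J\ge G(r_0)$. Equality holds at $(0,\max\{\sqrt{r_0},\sigma\})\in F_{se}$. Apply Lemma 1. ∎

Comparing (4) with (5) recovers the attack-free exponent found in [2].

**Corollary 1.** *For every $n$, the optimal embedder at distortion $D$ has the same false-negative probability as the sign embedder at distortion $De^{2\lambda}$. Its exponent is therefore $E^{opt}=G\big(D/(1-e^{-2\lambda})\big)$.*

### 3.3 Comparison with Additive Embedding

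The additive embedder is $\mathbf y=\mathbf x+d\,\mathbf u$. To state the main theorem in its original form, let

$$
\Psi_1(r)=\arccos\frac{d(T^2-1)+T\sqrt{r-De^{-2\lambda}}}{\sqrt r},
$$

$$
E_1=\min_{De^{-2\lambda}<r\le r_0}\big[g(r)-\ln\sin\Psi_1(r)\big],\qquad E_2=G(r_0).
$$

**Theorem 3** ([1, Theorem 4]). *The false-negative exponent of the additive embedder is $E^{ae}=\min\{E_1,E_2\}$. If $r_0>\sigma^2$, then $E^{ae}<E^{se}$.*

*Proof.* The embedder adds $d$ to $\rho$ and leaves $s$ unchanged. By (1) and Lemma 1, $E^{ae}$ is the infimum of $J$ over

$$
F_{ae}=\{(\rho,s)\in\mathbb H:\ s\ge(\rho+d)\tan\theta\}.
$$

The boundary of this set in $\mathbb H$ is the ray $p(t)=(tT-d,\ t\sin\theta)$, $t>0$. The squared length of $p(t)$ is $r(t)=(t-dT)^2+De^{-2\lambda}$. By (2), the function $j(t)=J(p(t))$ has the strictly increasing derivative

$$
j'(t)=\frac{t-dT}{\sigma^2}-\frac1t .
$$

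Its unique minimizer $t_*$ thus satisfies $t_*(t_*-dT)=\sigma^2$, and in particular $t_*>dT$. The ray passes through $(0,\sqrt{r_0})$ at $t_0=d/T$, and $t_0(t_0-dT)=r_0$. Consequently, $t_*<t_0$ if and only if $r_0>\sigma^2$.

The map $t\mapsto r(t)$ takes $(dT,t_0]$ onto $(De^{-2\lambda},r_0]$, with inverse $t=dT+\sqrt{r-De^{-2\lambda}}$. Substituting this in $tT-d$ shows that $\Psi_1(r)$ is the polar angle of $p(t)$. By (3),

$$
E_1=\min_{dT<t\le t_0}j(t)=j\big(\min\{t_*,t_0\}\big)\ge0 .
$$

If $r_0\le\sigma^2$, then $(0,\sigma)\in F_{ae}$, so $E^{ae}=0=E_2=\min\{E_1,E_2\}$.

If $r_0>\sigma^2$, then $(0,\sigma)\notin F_{ae}$. The segment from $(0,\sigma)$ to any point of $F_{ae}$ meets the ray. Along this segment $J$ is nondecreasing, since it is convex and starts at its minimum. Therefore

$$
E^{ae}=j(t_*)=E_1<j(t_0)=g(r_0)=E_2=E^{se}.\qquad∎
$$

### 3.4 Discussion

The strict inequality has a simple geometric cause. When $r_0>\sigma^2$, the most likely failure of the sign embedder is at the tip $(0,\sqrt{r_0})$ of its wedge. For the additive embedder, one side of the wedge continues past the tip. Moving a short way along this continuation lowers $g(s^2)$ to first order, while it raises $\rho^2/(2\sigma^2)$ only to second order.

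The choice of detector is not responsible for the gap. With the two-sided detector, the additive embedder fails on $\{s\ge|\rho+d|\tan\theta\}$. This subset of $F_{ae}$ still contains the minimizing point, so the exponent is unchanged.

For $r_0>\sigma^2$, the proof also gives the closed form

$$
E^{ae}=\frac{D-dTt_*}{2\sigma^2}-\ln\frac{t_*}{\sigma}+\lambda,\qquad t_*=\frac{dT+\sqrt{DT^2+4\sigma^2}}2 .
$$

This is Shannon's sphere-packing exponent [6] at rate $\lambda$ and signal-to-noise ratio $D/\sigma^2$. It is positive because $p(t_*)\ne(0,\sigma)$. Together with Corollary 1, this gives

$$
0<E^{ae}<E^{se}<E^{opt}\qquad\text{for }0<\lambda<\tfrac12\ln(1+D/\sigma^2).
$$

In particular, $E^{ae}$ first vanishes at $\lambda=\frac12\ln(1+D/\sigma^2)$. This corrects a numerical remark in [1, Section 4.3], according to which it vanishes earlier.

## 4. General Attack Channels

Now let the covertext come from a memoryless source $P_X$ on a finite alphabet $\mathcal A$. For an additive distortion measure $d_a$, call $\mathbf z$ *reachable* from $\mathbf y$ if $d_a(\mathbf y,\mathbf z)\le nD_a$. An *attack* is a channel $W(\mathbf z|\mathbf y)$ whose output is always reachable from its input. We assume that at least one attack exists. An attack is *strongly exchangeable* if $W(\mathbf z|\mathbf y)$ is unchanged when the same permutation is applied to both sequences.

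There are two models in [1].

- **Fixed watermark.** The sequence $\mathbf u$ is deterministic, and the strongly exchangeable attacks are allowed.
- **Random watermark.** The sequence $\mathbf U$ comes from a memoryless source $P_U$, independently of the covertext, and all attacks are allowed.

We write $\hat P$ for an empirical distribution, $\hat H$ and $\hat I$ for empirical entropy and mutual information, $\mathcal T(\cdot)$ for a type class, and $\mathcal D$ for divergence. A *cell* is a conditional type class $\mathcal T(\mathbf z|\mathbf u)$ in the first model and a joint type class $\mathcal T(\mathbf z,\mathbf u)$ in the second. The standing assumption of limited resources in [1] is that the region $\Lambda$ where $H_1$ is accepted is a union of cells.

We use the elementary type estimates [8]. On an alphabet of size $k$ there are at most $(n+1)^k$ types. For every sequence $\mathbf v$ and memoryless source $P$, the quantities $|\mathcal T(\mathbf v)|$ and $P(\mathcal T(\mathbf v))$ equal $e^{n\hat H_{\mathbf v}}$ and $e^{-n\mathcal D(\hat P_{\mathbf v}\|P)}$, respectively, up to factors in $[(n+1)^{-k},1]$. Below, $\doteq$ denotes equality up to factors between $(n+1)^{-c}$ and $(n+1)^c$, where $c$ depends only on $|\mathcal A|$. We set $\min\emptyset=\infty$ and $e^{-\infty}=0$.

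### 4.1 The Optimal Decision Region

Define

$$
\Delta(\mathbf z)=\min_{\mathbf y:\ d_a(\mathbf y,\mathbf z)\le nD_a}\mathcal D(\hat P_{\mathbf y}\|P_X),
$$

$$
S(\mathbf z,\mathbf u)=\Delta(\mathbf z)+\hat I_{\mathbf{zu}}(Z;U)+\mathcal D(\hat P_{\mathbf u}\|P_U),
$$

where the last term is omitted for a fixed watermark. The score $S$ is constant on cells. Fix any sequence $\lambda_n\to\lambda$, and let $\Lambda_*=\{S\ge\lambda_n\}$. Write $P_{fp}(\Lambda,W)$ for the false-positive probability of $\Lambda$ under the attack $W$.

**Theorem 4.** *In either model:*

*(i) There is a sequence $\delta_n\to0$ such that $P_{fp}(\Lambda_*,W)\le e^{-n(\lambda-\delta_n)}$ for every allowed $W$.*

*(ii) Let $\lambda'>\lambda$. For all sufficiently large $n$, every union of cells $\Lambda$ with $P_{fp}(\Lambda,W)\le e^{-n\lambda'}$ for all allowed $W$ satisfies $\Lambda_*^c\subseteq\Lambda^c$.*

*Proof.* Let $C$ be the cell determined by $(\mathbf z,\mathbf u)$. Under $H_0$,

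$$
P_{fp}(C,W)=\Pr\{\mathbf Z\in\mathcal T(\mathbf z)\}\cdot\frac{|\mathcal T(\mathbf z,\mathbf u)|}{|\mathcal T(\mathbf z)|\,|\mathcal T(\mathbf u)|}\cdot P_U(\mathcal T(\mathbf u)), \tag{6}
$$

with the last factor omitted for a fixed watermark. In the first model, this holds because the law of $\mathbf Z$ is permutation invariant, and the middle factor is the fraction of $\mathcal T(\mathbf z)$ occupied by $C$. In the second, $\mathbf U$ is independent of $\mathbf Z$ and uniform within each type class. For every $\mathbf z'\in\mathcal T(\mathbf z)$, the middle factor is the fraction of $\mathbf u'\in\mathcal T(\mathbf u)$ with $(\mathbf z',\mathbf u')\in C$.

Only the first factor in (6) depends on $W$. Let $B$ be the set of inputs from which some member of $\mathcal T(\mathbf z)$ is reachable. The first factor is then at most $P_X(B)$. A strongly exchangeable attack attains this bound: choose uniformly among the reachable members of $\mathcal T(\mathbf z)$ if there are any, and among all reachable sequences otherwise.

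The set $B$ is the union of the classes $\mathcal T(\mathbf y)$ with $d_a(\mathbf y,\mathbf z)\le nD_a$. Thus $P_X(B)\doteq e^{-n\Delta(\mathbf z)}$, and the type estimates turn (6) into

$$
\max_WP_{fp}(C,W)\doteq e^{-nS(\mathbf z,\mathbf u)}. \tag{7}
$$

Summing (7) over the polynomially many cells of $\Lambda_*$ proves (i). For (ii), every cell of $\Lambda$ has probability at most $e^{-n\lambda'}$ under every allowed attack. By (7), $S\ge\lambda'-c\ln(n+1)/n$ on that cell. This bound exceeds $\lambda_n$ for large $n$, so $\Lambda\subseteq\Lambda_*$. ∎

### 4.2 Discussion

With $\lambda_n=\lambda+|\mathcal A|\ln(n+1)/n$, the two models give Lemma 2 and Theorem 5 of [1]. The attack-free Theorem 1 of [1] is the first model with Hamming distortion, $D_a=0$ and $\lambda_n=\lambda-|\mathcal A|\ln(n+1)/n$. In that case $nS=-\ln P_X(\mathbf z)-n\hat H_{\mathbf{zu}}(Z|U)$.

The proof in [1], following Somekh-Baruch and Merhav [9], averages an attack over all permutations and estimates the output law of one universal worst channel. Tondi, Merhav and Barni [10] use the same averaging and the same channel. That channel is of independent interest, but Theorem 4 does not need it. Since the false-positive constraint applies to every attack, each cell may be tested against an attack of its own. Passing to the set of inputs that can be moved into a target region is an idea familiar from the work of Barni and Tondi [11].

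## Appendix

*Proof of Theorem 1.* If $s\le d$, the proposed $\mathbf y$ is a nonzero multiple of $\mathbf u$ with distortion $nD$. Hence $|\hat\rho|=1$ and there is no false negative. Condition (4) also fails, since it would imply $s\ge d/\cos\theta>d$.

Let $s>d$. Replacing $\mathbf u$ by $-\mathbf u$ if necessary, assume that $\rho\ge0$. The triangle inequality in the orthogonal complement of $\mathbf u$ gives

$$
\tfrac1n\|\mathbf y-\mathbf x\|^2\ge(\rho_{\mathbf y}-\rho)^2+(s_{\mathbf y}-s)^2 .
$$

Equality holds for $\mathbf y=a\mathbf x+b\mathbf u$ with $a\ge0$, whose coordinates are $(a\rho+b,\,as)$. The coordinates available to the embedder therefore form exactly the closed disc of radius $d$ about $(\rho,s)$, which lies in $\mathbb H$.

Put $\psi=\arcsin(s/\alpha)$ and $\phi=\arcsin(d/\alpha)$, so that $0<\phi<\psi\le\pi/2$. The polar angles of the disc fill $[\psi-\phi,\psi+\phi]$, and the absolute cosine is largest at $\psi-\phi$. The corresponding point of tangency is

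$$
\ell\big(\cos(\psi-\phi),\,\sin(\psi-\phi)\big)=\frac{\ell}{\alpha^2}\big(\rho\ell+sd,\ s\ell-\rho d\big).
$$

Equating it to $(a\rho+b,\,as)$ gives $a^*$ and $b^*$.

By (1), the optimal embedder fails exactly when the whole disc lies in both half-planes $s_{\mathbf y}\cos\theta\pm\rho_{\mathbf y}\sin\theta\ge0$. This means that its center satisfies $s\cos\theta-|\rho|\sin\theta\ge d$, which is (4). ∎

*Remark.* For $s>d$, [1, Theorem 2] selects $a^*$ from four candidates by maximizing $b/a$. Since $\rho_{\mathbf y}/s_{\mathbf y}=(\rho+b/a)/s$, our tangent point maximizes $b/a$ over the entire disc when $\rho\ge0$. Our $a^*$ is the candidate $a_{1,2}$ of [1] with the minus sign, so that candidate always wins. When $\rho<0$, the selection rule should be read as maximizing $-b/a$. For $s\le d$, any feasible nonzero multiple of $\mathbf u$ is optimal, including the one chosen in [1] whenever it is nonzero.
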